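\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\veps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\od}{\mathfrak o}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\Arg}{Arg}

\begin{document}

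\title[The isomorphism problem for composition operators]
{On the isomorphism problem for composition operators: odometers, entropy and Bernoulli shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We investigate when two composition operators on $L_p$-spaces are conjugate by a homeomorphism, which is not assumed to be linear. For odometers, the dynamics of the operator remembers the measure: two hypercyclic operators induced by homogeneous odometers are conjugate only if the odometers coincide up to a grouping of digits, and entropy cannot increase along a non-constant intertwining map. The invariants come from Shannon's random coding argument. For an arbitrary ergodic transformation, they recover the growth of the sums of Radon--Nikodym derivatives. In the dissipative case the opposite happens: on non-atomic spaces, all invertible chaotic composition operators are conjugate to a single Bernoulli shift.
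\end{abstract}
\maketitle

\section{Introduction}

\subsection{Conjugacy in linear dynamics}
The main properties studied in linear dynamics (hypercyclicity, mixing, chaos, frequent hypercyclicity) make no reference to the linear structure; see \cite{BM09,GP} for the definitions. Accordingly, the natural morphisms of the theory are nonlinear. Let $T:X\to X$ and $T':X'\to X'$ be continuous maps. An {\bf intertwining map} from $T$ to $T'$ is a continuous map $h:X\to X'$ such that $h\circ T=T'\circ h$. If some such $h$ has dense range, $T'$ is a {\bf quasi-factor} of $T$. If some such $h$ is a homeomorphism, $T$ and $T'$ are {\bf conjugate}. Two operators which are conjugate by a linear map are {\bf similar}.

Conjugacy of linear maps was studied in finite dimension by Kuiper and Robbin \cite{KR}. In infinite dimension it is much coarser than similarity. For instance, Hou, Liao and Cao \cite{HLC} proved that the multiples $\lambda B$, $|\lambda|>1$, of the backward shift on $\ell_p$ are all conjugate; see also \cite{XH} for diagonal operators. To show that two operators are \emph{not} conjugate, one usually checks that one of them has a property such as mixing or chaos and that the other does not.

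Composition operators on $L_p$-spaces are now a standard source of examples in the subject, and much work has gone into deciding which of them have which property \cite{BDP,BM26,BDDD,DGV,DP,GG}. In this paper we ask which of them are the same dynamical system.

\subsection{Composition operators}
By a {\bf system} $(\Omega,\mu,\varphi)$, we mean a standard $\sigma$-finite measure space $(\Omega,\mu)$ together with a bimeasurable bijection $\varphi$ such that the image measure $\mu\varphi^{-1}$ is equivalent to $\mu$. The associated composition operator is $C_\varphi f=f\circ\varphi$. The system is {\bf dissipative} if $\Omega$ is, up to a null set, the disjoint union of the sets $\varphi^m(W)$, $m\in\ZZ$, for some measurable set $W$. It is {\bf conservative} if no set of positive measure has pairwise disjoint iterates. Scalars are complex, and $1\leq p<\infty$ throughout.

When $\mu$ is a probability measure, we give $L_0(\mu)$ the topology of convergence in measure, and we work in the framework of \cite{BDP,GG,BM26}. A Banach space $\X\subset L_0(\mu)$ will be called {\bf admissible} if $C_\varphi$ is bounded on $\X$, the simple functions form a dense subspace of $\X$, the inclusion $\X\subset L_0(\mu)$ is continuous, and $\|\one_A\|_\X\to0$ as $\mu(A)\to0$. The model is $\X=L_p(\mu)$.

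\subsection{Odometers}
Let $(m_i)_{i\geq1}$ be integers with $m_i\geq 2$. Put $\Omega=\prod_{i\geq1}\llbracket0,m_i-1\rrbracket$ and $M_l=m_1\cdots m_{l-1}$, with $M_1=1$. Writing $x=\sum_ix_iM_i$, we identify $\Omega$ with the compact group $\varprojlim\ZZ/M_l\ZZ$, so that addition is performed with carries. Let $\mu=\otimes_i\mu_i$ be a non-atomic product probability measure with $\mu_i(j)>0$ for all $i,j$, and let $\od(x)=x+1$. The system $(\Omega,\mu,\od)$ is an {\bf odometer}. It is conservative and ergodic \cite[Section 1.5]{BM26}. We call it {\bf homogeneous}, with data $(N,\nu)$, if $m_i=N$ and $\mu_i=\nu$ for all $i$.

The operators $C_\od$ have been studied by Bongiorno, D'Aniello, Darji and Di Piazza \cite{BDDD}, by Darji, Gomes and Var\~ao \cite{DGV}, and by Bayart and Matheron \cite{BM26}. One lesson of these papers is that the usual properties distinguish poorly between them. By \cite{DGV}, supercyclicity, Li--Yorke chaos, hypercyclicity and chaos coincide in this class. By \cite[Section 5.2]{BM26}, the operator of a homogeneous odometer is bounded on $L_p$ exactly when $\nu(0)\geq\nu(N-1)$, and it is then chaotic unless $\nu$ is uniform. By \cite{BDDD}, it is never mixing. Moreover, for a fixed $N$, all these operators agree on a common dense subspace of periodic vectors.

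Our main result is that they are nevertheless all different. Put
\[ H(\nu)=-\sum_j\nu(j)\log\nu(j),\qquad \ent(\nu)=\frac{H(\nu)}{\log N}\cdot\]
For $a\geq1$, let $\nu^{[a]}$ be the law of $x_1+x_2N+\dots+x_aN^{a-1}$ under $\mu$. Grouping the digits in blocks of length $a$ identifies the odometers with data $(N,\nu)$ and $(N^a,\nu^{[a]})$.

\begin{theorem}\label{thm:hom}
Let $(\Omega,\mu,\od)$ and $(\Omega',\mu',\od')$ be homogeneous odometers with data $(N,\nu)$ and $(N',\nu')$, where $\nu$ and $\nu'$ are not uniform. Assume that $C_\od$ is bounded on $L_p(\mu)$ and that $C_{\od'}$ is bounded on $L_{p'}(\mu')$, $1\leq p,p'<\infty$.
\begin{enumerate}
\item[\rm(1)] If there is a non-constant intertwining map from $C_\od$ to $C_{\od'}$, then $\log N/\log N'$ is rational and $\ent(\nu')\leq\ent(\nu)$.
\item[\rm(2)] The following are equivalent.
\begin{enumerate}
\item[\rm(i)] $C_\od$ and $C_{\od'}$ are conjugate.
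\item[\rm(ii)] There are non-constant intertwining maps in both directions.
\item[\rm(iii)] There are $a,b\geq1$ such that $N^a=N'^{\,b}$ and $\nu^{[a]}=\nu'^{[b]}$.
\end{enumerate}
In particular, when $N=N'$, the operators are conjugate only if $\nu=\nu'$.
\end{enumerate}
\end{theorem}

Part (1) is an analogue of Kolmogorov's theorem on Bernoulli shifts. Part (2) shows that the analogy stops there: entropy is far from being a complete invariant, since the whole measure can be read off the topological dynamics of the operator.

Homogeneity is not the source of this rigidity. Below, $\|\cdot\|$ denotes the total variation distance, $\|P-Q\|=\sup_A|P(A)-Q(A)|$.

\begin{theorem}\label{thm:prod}
Let $\mu=\otimes\mu_i$ and $\mu'=\otimes\mu'_i$ be product measures on the same space $\Omega$, such that
\[ \inf_{i,j}\mu_i(j)>0,\qquad \inf_{i,j}\mu'_i(j)>0,\qquad \liminf_{i\to\infty}\bigl(\max_j\mu_i(j)-\min_j\mu_i(j)\bigr)>0.\]
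Let $\X\subset L_0(\mu)$ and $\X'\subset L_0(\mu')$ be admissible. If there are non-constant intertwining maps in both directions between $(\X,C_\od)$ and $(\X',C_\od)$, then $\|\mu_i-\mu_i'\|\to0$.
\end{theorem}

\begin{corollary}\label{cor:finite}
Suppose that all the $\mu_i$ and $\mu_i'$ are taken from a finite set of non-uniform probability measures, and that $C_\od$ is bounded on $L_p(\mu)$ and on $L_p(\mu')$. Then the two operators are conjugate if and only if they are similar, if and only if $\mu_i=\mu_i'$ for all large $i$.
\end{corollary}

We do not obtain a complete classification of all odometer operators; see Question \ref{q:kakutani}.

\subsection{General systems}
Our method also gives an invariant for arbitrary ergodic systems. If $\mu$ is a probability measure, put
\[ \omega_k=\frac{d\mu\varphi^{-k}}{d\mu},\qquad S_n^\varphi=\sum_{|k|\leq n}\omega_k.\]

\begin{theorem}\label{thm:growth}
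Let $(\Omega,\mu,\varphi)$ and $(\Omega',\mu',\psi)$ be ergodic systems on probability spaces. Assume that $C_\varphi$ and $C_\psi$, acting on admissible spaces, are conjugate. Then, for every sequence of positive numbers $(a_n)$,
\[ S_n^\varphi/a_n\to0\ \text{ in measure}\quad\Longleftrightarrow\quad S_n^\psi/a_n\to0\ \text{ in measure}.\]
\end{theorem}

Thus conservativity is a conjugacy invariant of $C_\varphi$, and so is the exponent $\inf\{\gamma:\ n^{-\gamma}S^\varphi_n\to0\text{ in measure}\}$. This exponent is a two-sided version, for convergence in measure, of the upper critical dimension of Dooley and Mortiss \cite{DM}. If $\varphi$ preserves an infinite measure $m$ and $\mu=u\,m$, then $S_n^\varphi=u^{-1}\sum_{|k|\leq n}u\circ\varphi^k$, so that the operator detects the growth of the Birkhoff sums.

For dissipative systems the sums $S_n^\varphi$ are almost everywhere bounded. Such operators are known to be similar to shifts on spaces of vector-valued sequences \cite{CDV}, and their chaotic behaviour is described in \cite{DP}. We show that, as soon as they are chaotic, no trace of the measure is left. Let $\sigma$ be the shift $(y_n)\mapsto(y_{n+1})$ on the product space $(\ell_2)^\ZZ$.

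\begin{theorem}\label{thm:diss}
Let $(\Omega,\mu,\varphi)$ be a system with $\mu$ non-atomic, such that $C_\varphi$ is bounded and invertible on $L_p(\mu)$. Then $C_\varphi$ is conjugate to $\sigma$ if and only if $\varphi$ is dissipative and $C_\varphi$ is chaotic.
\end{theorem}

No hyperbolicity or bounded distortion assumption is made here.

\subsection{The method}
The constants $0$ and $1$ are fixed by $C_\varphi$. An orbit can be near $0$ at all times $n\in E$ and near $1$ at all times $n\in F$ precisely when one statistical test separates the measures $\mu\varphi^{-n}$, $n\in E$, from the measures $\mu\varphi^{-n}$, $n\in F$. So we regard $n\mapsto\varphi^n(x)$, with $x$ random, as a noisy channel whose input is the time. A conjugacy preserves the good codes of this channel, and random codes then measure its mutual information.

Counting the patterns of visits to two open sets is the idea behind the combinatorial approach to entropy; see \cite{KL}. The two halves of Proposition \ref{prop:coding} are Shannon's random coding argument \cite{Sh} and the soft covering argument of Wyner \cite{Wy} and Han and Verd\'u \cite{HV}. The comparison of two channels through their codes and their mutual informations is due to K\"orner and Marton \cite{KM}, and Lemma \ref{lem:law} recovers Blackwell's standard measure of an experiment \cite{Bl}. We prove the versions that we need. What is new, to our knowledge, is that these quantities are invariants of the topological dynamics of an operator, and that they determine an odometer.

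\subsection{Organization of the paper}
Section \ref{sec:tests} relates intertwining maps to tests, and Section \ref{sec:info} relates tests to information. Theorem \ref{thm:growth} is proved in Section \ref{sec:growth}. Section \ref{sec:odo} contains the results on odometers. Section \ref{sec:diss}, which is independent of the others, is devoted to Theorem \ref{thm:diss}.

\section{Tests and intertwining maps}\label{sec:tests}

\subsection{Framework}
An {\bf experiment} is a countable family $\cP=(P_\theta)_{\theta\in\Theta}$ of probability measures on one measurable space. A {\bf test} is a measurable function $u$ on that space with values in $[0,1]$. For $E,F\subset\Theta$, put
\[ s_\cP(E,F)=\inf_{u\text{ test}}\Bigl(\sup_{\theta\in E}\int u\,dP_\theta+\sup_{\theta\in F}\int(1-u)\,dP_\theta\Bigr),\]
with the convention $\sup\varnothing=0$.

\begin{fact}\label{fact:s}
\begin{enumerate}
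\item[\rm(a)] If $\|P_\theta-Q_\theta\|\leq\eta$ for all $\theta$, then $|s_\cP-s_\cQ|\leq2\eta$.
\item[\rm(b)] If $Q_\theta=P_\theta\otimes R$, where $R$ does not depend on $\theta$, then $s_\cQ=s_\cP$.
\item[\rm(c)] If $s_\cP(E,F)<\delta$, there is a set $A$ such that $P_\theta(A)<2\delta$ for $\theta\in E$ and $P_\theta(A^c)<2\delta$ for $\theta\in F$.
\end{enumerate}
\end{fact}
\begin{proof}
Part (a) is clear. For (b), integrate a test with respect to $R$. For (c), take $A=\{u>1/2\}$.
\end{proof}

\begin{definition}
Let $\cP$ and $\cQ$ have the same index set $\Theta$. We write $\cP\preceq_{\delta,\veps}\cQ$ if, for all $E,F\subset\Theta$, the inequality $s_\cP(E,F)<\delta$ implies $s_\cQ(E,F)\leq\veps$.
\end{definition}

To a system $(\Omega,\mu,\varphi)$ on a probability space we attach the experiment $\cP_\mu=(\mu\varphi^{-n})_{n\in\ZZ_+}$, and we write $s_\mu$ for $s_{\cP_\mu}$. The transformation will always be clear from the context.

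\subsection{Transferring tests}
Let $(\Omega,\mu,\varphi)$ and $(\Omega',\mu',\psi)$ be systems on probability spaces. Let $\X\subset L_0(\mu)$ be admissible, and let $h:\X\to L_0(\mu')$ be an intertwining map from $C_\varphi$ to $C_\psi$. This covers intertwining maps with values in any admissible space.

\begin{lemma}\label{lem:transfer}
Let $d\geq1$, and let $f_0,f_1$ be simple functions with $f_i\circ\varphi^d=f_i$. Let $c>0$ and $B=\{|h(f_0)-h(f_1)|\geq2c\}$. For every $\eta>0$, there is $\delta>0$ with the following property. If $E,F\subset d\ZZ_+$ and $s_\mu(E,F)<\delta$, then there is a measurable set $A'\subset\Omega'$ such that
\[ \mu'\bigl(B\cap\psi^{-n}A'\bigr)\leq\eta\quad(n\in E),\qquad \mu'\bigl(\Omega'\setminus\psi^{-n}A'\bigr)\leq\eta\quad(n\in F).\]
\end{lemma}
\begin{proof}
Put $g_i=h(f_i)$, so that $g_i\circ\psi^d=g_i$. For $A\subset\Omega$, put $f_A=f_0\one_{A^c}+f_1\one_A$. Since $f_1-f_0$ is simple and $\X$ is admissible, $f_A\to f_0$ in $\X$ as $\mu(A)\to0$, and $f_A\to f_1$ in $\X$ as $\mu(A^c)\to0$. So we may choose $\delta$ such that
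\begin{align*}
\mu(A)<2\delta&\implies\mu'\bigl(|h(f_A)-g_0|\geq c\bigr)\leq\eta,\\
\mu(A^c)<2\delta&\implies\mu'\bigl(|h(f_A)-g_1|\geq c\bigr)\leq\eta.
\end{align*}
Given $E$ and $F$, take $A$ as in Fact \ref{fact:s} (c), and put $A'=\{|h(f_A)-g_1|<c\}$. If $n\in d\ZZ_+$, then $f_A\circ\varphi^n=f_{\varphi^{-n}A}$, and therefore
\[ \psi^{-n}A'=\bigl\{|h(f_{\varphi^{-n}A})-g_1|<c\bigr\}.\]
This gives the estimate for $n\in F$. On $B\cap\psi^{-n}A'$ we have $|h(f_{\varphi^{-n}A})-g_0|\geq c$, which gives the estimate for $n\in E$.
\end{proof}

\begin{corollary}\label{cor:transfer}
If $\psi$ is ergodic and $h(0)\neq h(1)$, then for every $\veps>0$ there is $\delta>0$ such that $\cP_\mu\preceq_{\delta,\veps}\cP_{\mu'}$.
\end{corollary}
\begin{proof}
The functions $h(0)$ and $h(1)$ are $\psi$-invariant, hence constant. Apply the lemma with $d=1$, $f_0=0$, $f_1=1$, $2c=|h(0)-h(1)|$ and $\eta=\veps/2$. Then $B=\Omega'$.
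\end{proof}

\section{Tests and information}\label{sec:info}

\subsection{Notation}
Let $\cP$ be an experiment, and let $\rho$ be a finitely supported probability measure on $\Theta$. Put $P_\rho=\sum_\theta\rho(\theta)P_\theta$, and $L_\theta=dP_\theta/dP_\rho$ for $\theta$ in the support of $\rho$. Thus $\sum_\theta\rho(\theta)L_\theta=1$. Define
\[ \Lambda_\cP(\rho,a)=\sum_\theta\rho(\theta)P_\theta(L_\theta\leq a),\qquad I_\cP(\rho)=\sum_\theta\rho(\theta)\int\log L_\theta\,dP_\theta.\]
The number $I_\cP(\rho)\in[0,\infty)$ is the {\bf mutual information} between $\theta$ and $x$, when $\theta$ has law $\rho$ and $x$ has conditional law $P_\theta$. Note that $\Lambda_\cP(\rho,a)\leq a$.

\subsection{Random codes}
The next inequality is the basis of all our invariants.

\begin{proposition}\label{prop:coding}
Assume that $\cP\preceq_{\delta,\veps}\cQ$. For every $\rho$, all $a,b>0$ and every integer $K\geq1$,
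\[ \Lambda_\cQ(\rho,b)\leq\veps+\frac3\delta\Bigl(\Lambda_\cP(\rho,a)+\frac Ka\Bigr)+2\sqrt{\frac bK}.\]
\end{proposition}
\begin{proof}
Let $\theta_1,\dots,\theta_K,\tau_1,\dots,\tau_K$ be independent with law $\rho$, and let $\EE$ denote the corresponding expectation. Put $A=\bigcup_j\{L_{\tau_j}>a\}$. By Markov's inequality, $P_\rho(A)\leq K/a$. Since $\theta_j$ is independent of $A$, we get
\[ \EE\,P_{\theta_j}(A)\leq K/a,\qquad \EE\,P_{\tau_j}(A^c)\leq\Lambda_\cP(\rho,a).\]
Discard those $\theta_j$ for which $P_{\theta_j}(A)>\delta/3$, and those $\tau_j$ for which $P_{\tau_j}(A^c)>\delta/3$. If $\beta K$ is the total number of discarded terms, then
\begin{equation}\label{eq:beta}
\EE\beta\leq\frac3\delta\Bigl(\Lambda_\cP(\rho,a)+\frac Ka\Bigr).
\end{equation}
Let $E$ and $F$ be the sets of the remaining $\theta_j$ and of the remaining $\tau_j$. The test $\one_A$ shows that $s_\cP(E,F)<\delta$. Hence $s_\cQ(E,F)\leq\veps$.

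Now put $L'_\theta=dQ_\theta/dQ_\rho$, $q=\frac1K\sum_jL'_{\theta_j}$ and $\widetilde q=\frac1K\sum_jL'_{\tau_j}$. For any test $u$ we have $\min(q,\widetilde q)\leq uq+(1-u)\widetilde q$. Integrating, and taking the infimum over $u$, we obtain
\begin{equation}\label{eq:overlap}
\int\min(q,\widetilde q)\,dQ_\rho\leq s_\cQ(E,F)+\beta\leq\veps+\beta.
\end{equation}
Define $Y$ and $\widetilde Y$ like $q$ and $\widetilde q$, with $L'_\theta$ replaced by $L'_\theta\one_{\{L'_\theta\leq b\}}$. At $Q_\rho$-almost every point, $Y$ and $\widetilde Y$ have the same mean
\[ y=\sum_\theta\rho(\theta)L'_\theta\one_{\{L'_\theta\leq b\}},\]
and their variance is at most $\frac bK\sum_\theta\rho(\theta)L'_\theta=\frac bK$. Moreover $\int y\,dQ_\rho=\Lambda_\cQ(\rho,b)$ and $\min(q,\widetilde q)\geq y-|Y-y|-|\widetilde Y-y|$. It follows that
\[ \EE\int\min(q,\widetilde q)\,dQ_\rho\geq\Lambda_\cQ(\rho,b)-2\sqrt{b/K}.\]
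Together with \eqref{eq:beta} and \eqref{eq:overlap}, this proves the proposition.
\end{proof}

\subsection{Tensor powers}
We denote by $\cP^{\otimes n}$ the experiment $(P_{\theta_1}\otimes\dots\otimes P_{\theta_n})_{\theta\in\Theta^n}$.

\begin{corollary}\label{cor:tensor}
If there is $\delta>0$ such that $\cP^{\otimes n}\preceq_{\delta,1/2}\cQ^{\otimes n}$ for all $n\geq1$, then $I_\cP(\rho)\leq I_\cQ(\rho)$ for every $\rho$.
\end{corollary}
\begin{proof}
Otherwise, choose $I_\cQ(\rho)<R_1<R_2<R_3<I_\cP(\rho)$. For a tensor power and the measure $\rho^{\otimes n}$, the random variable $\log L_\theta(x)$ is a sum of $n$ independent, identically distributed, integrable terms. By the law of large numbers,
\[ \Lambda_{\cQ^{\otimes n}}(\rho^{\otimes n},e^{nR_1})\to1\quad\text{and}\quad\Lambda_{\cP^{\otimes n}}(\rho^{\otimes n},e^{nR_3})\to0.\]
Proposition \ref{prop:coding}, with $b=e^{nR_1}$, $K=\lceil e^{nR_2}\rceil$ and $a=e^{nR_3}$, gives $1\leq1/2$ in the limit.
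\end{proof}

\begin{lemma}\label{lem:law}
Let $\Theta=\llbracket0,r\rrbracket$. Assume that the measures $P_\theta$ are mutually equivalent, and that so are the measures $Q_\theta$. If $I_\cP(\rho)=I_\cQ(\rho)$ for every $\rho$, then the law of $(dP_\theta/dP_0)_{\theta\in\Theta}$ under $P_0$ is equal to the law of $(dQ_\theta/dQ_0)_{\theta\in\Theta}$ under $Q_0$.
\end{lemma}
\begin{proof}
Let $\rho_0$ be uniform on $\Theta$, let $\lambda=P_{\rho_0}$, and put $\xi=(dP_\theta/d\lambda)_{\theta\in\Theta}$. This random vector is bounded, and $\langle\rho_0,\xi\rangle=1$. We have
\[ I_\cP(\rho)=\sum_\theta\rho(\theta)\int\xi_\theta\log\xi_\theta\,d\lambda-\int\langle\rho,\xi\rangle\log\langle\rho,\xi\rangle\,d\lambda.\]
Take $\rho=\rho_0+tv$, where $\sum_\theta v_\theta=0$ and $t$ is small. The first term is affine in $t$, and
\[ (1+z)\log(1+z)=z+\sum_{k\geq2}\frac{(-1)^k}{k(k-1)}\,z^k\qquad(|z|<1).\]
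So the function $I_\cP$ determines $\int\langle v,\xi\rangle^kd\lambda$ for all $k\geq2$. For $k=1$ this integral vanishes. Hence $I_\cP$ determines the law under $\lambda$ of every $\langle v,\xi\rangle$, and therefore the law of $\xi$, since $\langle\rho_0,\xi\rangle=1$. It remains to note that $P_0=\xi_0\lambda$ and $dP_\theta/dP_0=\xi_\theta/\xi_0$.
\end{proof}

\section{An invariant for ergodic systems}\label{sec:growth}

Let $(\Omega,\mu,\varphi)$ be a system on a probability space, and write $S_n=S_n^\varphi$. We use the cocycle identity
\begin{equation}\label{eq:cocycle}
\omega_k=\omega_j\cdot(\omega_{k-j}\circ\varphi^{-j})\qquad(j,k\in\ZZ).
\end{equation}

\begin{lemma}\label{lem:sums}
Let $\rho_n$ be the uniform distribution on $\llbracket0,3n\rrbracket$.
\begin{enumerate}
\item[\rm(a)] For every $t>0$,
\[ \tfrac13\,\mu(S_n\geq t)\leq\Lambda_{\cP_\mu}\bigl(\rho_n,(3n+1)/t\bigr)\leq\mu(S_{3n}\geq t).\]
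\item[\rm(b)] $\int S_{3n}/S_n\,d\mu\leq6$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Here $L_\theta=(3n+1)\,\omega_\theta/\sum_{k=0}^{3n}\omega_k$. By \eqref{eq:cocycle}, $L_\theta\circ\varphi^\theta=(3n+1)/\sum_{k=-\theta}^{3n-\theta}\omega_k$. Hence
\[ \Lambda_{\cP_\mu}\bigl(\rho_n,(3n+1)/t\bigr)=\frac1{3n+1}\sum_{\theta=0}^{3n}\mu\Bigl(\sum_{k=-\theta}^{3n-\theta}\omega_k\geq t\Bigr).\]
The inner sum is always at most $S_{3n}$, and it is at least $S_n$ when $n\leq\theta\leq2n$.

(b) By \eqref{eq:cocycle} again,
\[ \int\frac{\omega_{-k}}{S_n}\,d\mu=\int\frac{d\mu}{S_n\circ\varphi^{-k}}=\int\frac{\omega_k}{\sum_{|j-k|\leq n}\omega_j}\,d\mu.\]
When $k$ ranges over an interval with at most $n+1$ points, the last integrands add up to at most $1$. Six such intervals cover $\llbracket-3n,3n\rrbracket$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
By symmetry, it is enough to prove one implication. Assume that $S_n^\varphi/a_n\to0$ in measure. By Lemma \ref{lem:sums} (b), $S^\varphi_{3n}/a_n\to0$ in measure as well. So there are $t_n>0$ with $t_n/a_n\to0$ and $\mu(S^\varphi_{3n}\geq t_n)\to0$.

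Fix $c,\veps>0$, and take $\delta$ from Corollary \ref{cor:transfer}. Put
\[ \alpha_n=\frac{3n+1}{t_n},\qquad\beta_n=\frac{3n+1}{ca_n},\qquad \kappa_n=\frac{\beta_n}{\alpha_n}\cdot\]
Then $\kappa_n\to0$, and $\Lambda_{\cP_\mu}(\rho_n,\alpha_n)\to0$ by Lemma \ref{lem:sums} (a). If $\beta_n\leq\veps$, then $\Lambda_{\cP_{\mu'}}(\rho_n,\beta_n)\leq\veps$. If $\beta_n>\veps$, apply Proposition \ref{prop:coding} with $a=\alpha_n$, $b=\beta_n$ and $K=\lceil\sqrt{\alpha_n\beta_n}\,\rceil$, for which
\[ K/\alpha_n\leq\sqrt{\kappa_n}+\kappa_n/\veps\qquad\text{and}\qquad\beta_n/K\leq\sqrt{\kappa_n}.\]
Altogether, $\limsup_n\Lambda_{\cP_{\mu'}}(\rho_n,\beta_n)\leq\veps$. By Lemma \ref{lem:sums} (a), it follows that $\limsup_n\mu'(S_n^\psi\geq ca_n)\leq3\veps$. Since $c$ and $\veps$ are arbitrary, the proof is complete.
\end{proof}

\section{Composition operators induced by odometers}\label{sec:odo}

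\subsection{Non-constant intertwining maps}
For odometers, Corollary \ref{cor:transfer} extends to all non-constant maps, provided that we use only times which leave the first digits unchanged. Observe that if $n$ is a multiple of $M_l$, then $\od^n$ fixes the first $l-1$ digits, and its action on the other digits does not depend on them.

\begin{lemma}\label{lem:odotransfer}
Let $(\Omega,\mu,\od)$ and $(\Omega',\mu',\od')$ be odometers, and let $\X\subset L_0(\mu)$ be admissible. Let $h:\X\to L_0(\mu')$ be a non-constant intertwining map. There is $d=M_{l_0}$ with the following property. For every $\veps>0$, there are $\delta>0$ and $l\geq1$ such that
\[ s_\mu(E,F)<\delta\implies s_{\mu'}(E,F)\leq\veps\qquad\text{whenever }E,F\subset d\ZZ_+\cap M_l'\ZZ_+.\]
\end{lemma}
\begin{proof}
Every measurable set can be approximated in measure by clopen sets, so the functions depending on finitely many digits are dense in $\X$. Hence two such functions $f_0,f_1$ satisfy $h(f_0)\neq h(f_1)$. Choose $d=M_{l_0}$ such that $f_i\circ\od^d=f_i$. Choose also $c>0$ such that $B=\{|h(f_0)-h(f_1)|\geq2c\}$ has positive measure.

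Let $\veps>0$. By martingale convergence, there is a cylinder $Z\subset\Omega'$, defined by prescribing the first $l-1$ digits for some $l$, such that $\mu'(Z\setminus B)\leq\frac\veps4\mu'(Z)$. Let $\delta$ be given by Lemma \ref{lem:transfer} for $\eta=\frac\veps4\mu'(Z)$.

Let $E,F\subset d\ZZ_+\cap M_l'\ZZ_+$ satisfy $s_\mu(E,F)<\delta$, and let $A'$ be the set provided by that lemma. Let $A''$ consist of the points which fall into $A'$ when their first $l-1$ digits are replaced by those of $Z$. If $n$ is a multiple of $M'_l$, then
\[ \mu'(\od'^{-n}A'')=\mu'(Z\cap\od'^{-n}A')/\mu'(Z).\]
This is at most $\veps/2$ for $n\in E$, and at least $1-\veps/4$ for $n\in F$.
\end{proof}

\subsection{Limit odometers}
Assume that $\mu_i(j)\geq c>0$ for all $i,j$, so that $(m_i)$ is bounded. We say that the odometer {\bf converges} to an odometer $(\overline\Omega,\overline\mu,\od)$ along an increasing sequence $(i_s)$ if, for each $k\geq1$,
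\[ m_{i_s+k-1}=\overline m_k\ \text{ for large }s,\qquad\mu_{i_s+k-1}\to\overline\mu_k\ \text{ as }s\to\infty.\]
By a diagonal argument, every increasing sequence has a subsequence along which the odometer converges. A homogeneous odometer converges to itself along every such sequence.

For $r\geq1$, put $\cP_{\overline\mu,r}=(\overline\mu\od^{-\theta})_{0\leq\theta\leq r}$. The next lemma says that the original odometer contains approximate copies of all the tensor powers of this experiment.

\begin{lemma}\label{lem:blocks}
Suppose that the odometer converges along $(i_s)$. Let $r,n\geq1$ and $\eta>0$. Let $j_1<\dots<j_n$ be terms of $(i_s)$, with $j_1$ and the gaps $j_{t+1}-j_t$ large enough. For $\theta\in\llbracket0,r\rrbracket^n$, put $k(\theta)=\sum_t\theta_tM_{j_t}$. Then
\[ \bigl|s_\mu(k(E),k(F))-s_{\cP_{\overline\mu,r}^{\otimes n}}(E,F)\bigr|\leq\eta\qquad\text{for all }E,F\subset\llbracket0,r\rrbracket^n.\]
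\end{lemma}
\begin{proof}
Put $\gamma=\eta/6n$, and choose $l$ such that $\overline M_{l+1}>r$ and $r(1-c)^l\leq\gamma$. Let $\pi$ be the law of the first $l$ digits under $\overline\mu$, viewed as a measure on $\ZZ/\overline M_{l+1}\ZZ$. For $0\leq\theta\leq r$, let $R_\theta$ be the translate of $\pi$ by $\theta$ in this finite group, and put $\mathcal R=(R_\theta)_{0\leq\theta\leq r}$.

Adding $\theta\leq r$ to a block of $l$ digits produces a carry out of the block for at most $r$ values of the block. Each of these values has $\pi$-measure at most $(1-c)^l$. Hence $\overline\mu\od^{-\theta}$ is within $\gamma$ of $R_\theta\otimes\bigotimes_{k>l}\overline\mu_k$. By Fact \ref{fact:s},
\[ \bigl|s_{\cP_{\overline\mu,r}^{\otimes n}}-s_{\mathcal R^{\otimes n}}\bigr|\leq2n\gamma.\]

Now require that the gaps be at least $l$, so that the blocks $\llbracket j_t,j_t+l-1\rrbracket$ are disjoint. Require also that $j_1$ be so large that each block has bases $\overline m_1,\dots,\overline m_l$, and has a law under $\mu$ which is within $\gamma$ of $\pi$. Replacing these $n$ laws by $\pi$ changes $\mu$ by at most $n\gamma$. After this replacement, the addition of $k(\theta)$ produces no carry out of any block, except on a set of measure at most $n\gamma$. So $\mu\od^{-k(\theta)}$ is within $2n\gamma$ of $R_{\theta_1}\otimes\dots\otimes R_{\theta_n}\otimes R$, where $R$ is the law under $\mu$ of the digits outside the blocks. By Fact \ref{fact:s} again,
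\[ \bigl|s_\mu(k(E),k(F))-s_{\mathcal R^{\otimes n}}(E,F)\bigr|\leq4n\gamma.\qedhere\]
\end{proof}

We write $I_{\overline\mu}$ for the mutual information of the experiment $\cP_{\overline\mu}$.

\begin{proposition}\label{prop:mono}
Let $\mu$ and $\mu'$ be product measures on the same space $\Omega$, with $\inf_{i,j}\mu_i(j)>0$ and $\inf_{i,j}\mu_i'(j)>0$. Suppose that the two odometers converge along the same sequence, with limit measures $\overline\mu$ and $\overline\mu'$. If there is a non-constant intertwining map from an admissible space $\X\subset L_0(\mu)$ into $L_0(\mu')$, then
\[ I_{\overline\mu}(\rho)\leq I_{\overline\mu'}(\rho)\]
for every finitely supported probability measure $\rho$ on $\ZZ_+$.
\end{proposition}
\begin{proof}
Take $l_0$, $\delta$ and $l$ from Lemma \ref{lem:odotransfer} with $\veps=1/4$. Fix $r,n\geq1$. Apply Lemma \ref{lem:blocks} to both odometers, with $\eta=\min(\delta/2,1/4)$ and with the same indices $j_t\geq\max(l_0,l)$. All the integers $k(\theta)$ are multiples of $M_{l_0}$ and of $M_l$. Therefore
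\begin{align*}
s_{\cP_{\overline\mu,r}^{\otimes n}}(E,F)<\delta/2&\implies s_\mu(k(E),k(F))<\delta\\
&\implies s_{\mu'}(k(E),k(F))\leq1/4\implies s_{\cP_{\overline\mu',r}^{\otimes n}}(E,F)\leq1/2.
\end{align*}
Since $\delta$ does not depend on $n$, Corollary \ref{cor:tensor} applies.
\end{proof}

\subsection{Recovering the measure}
We now show that the function $I_\mu$ determines $\mu$ up to a translation.

\begin{proposition}\label{prop:recover}
Let $(\Omega,\mu,\od)$ and $(\Omega,\mu',\od)$ be odometers on the same space, with $I_\mu=I_{\mu'}$. Then $\mu'$ is the image of $\mu$ under a translation of the group $\Omega$. If moreover $\mu_2$ is not uniform, then $\mu_1=\mu_1'$.
\end{proposition}
\begin{proof}
Let $\omega_k=d\mu\od^{-k}/d\mu$, and define $\omega_k'$ similarly from $\mu'$. By Lemma \ref{lem:law}, applied for every $r$, the random sequence $\omega=(\omega_k)_{k\geq0}$ has the same law under $\mu$ as $\omega'=(\omega'_k)_{k\geq0}$ has under $\mu'$.

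The transformation $\od^{-1}$ is conservative and ergodic. So Hurewicz's ergodic theorem \cite[Section 2.2]{Aar} states that, for every $f\in L_1(\mu)$,
\[ \frac{\sum_{k<n}f(x-k)\,\omega_k(x)}{\sum_{k<n}\omega_k(x)}\longrightarrow\int f\,d\mu\qquad\mu\text{-almost everywhere}.\]
For a positive sequence $w=(w_k)_{k\geq0}$, for $l\geq1$ and for $j\in\ZZ/M_l\ZZ$, put
\[ \Psi_{l,j}(w)=\limsup_{n\to\infty}\frac{\sum_{k<n,\ k\equiv j\ [M_l]}w_k}{\sum_{k<n}w_k}\cdot\]
This defines a Borel map $\Psi=(\Psi_{l,j})_{l,j}$ into a countable product of intervals. Apply the ergodic theorem to the indicator functions of the countably many residue classes. We see that $\Psi(\omega(x))=\Phi(x)$ for $\mu$-almost every $x$, where
\[ \Phi_{l,j}(x)=\mu\bigl(\{y:\ y\equiv x-j\ [M_l]\}\bigr).\]
Likewise $\Psi(\omega'(x'))=\Phi'(x')$ for $\mu'$-almost every $x'$, where $\Phi'$ is defined from $\mu'$.

The map $\Phi$ is continuous, so $\Phi(\Omega)$ is compact, and this set carries the law of $\Psi(\omega)$. It therefore carries the law of $\Psi(\omega')$. Hence there are $x,x'\in\Omega$ such that $\Phi'(x')=\Phi(x)$. This means that $\mu'$ is the image of $\mu$ under the translation by $b=x'-x$.

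Assume that $\mu_2$ is not uniform and, towards a contradiction, that $b_1\neq0$. Let $x$ have law $\mu$, so that $y=x+b$ has law $\mu'$. Denote by $\widetilde x,\widetilde y,\widetilde b$ the sequences obtained by deleting the first digit. If $y_1\geq b_1$, then $\widetilde y=\widetilde x+\widetilde b$. If $y_1<b_1$, then $\widetilde y=\widetilde x+\widetilde b+1$. Both events have positive probability. Moreover, $y_1$ is independent of $\widetilde x$, and it is independent of $\widetilde y$ because $\mu'$ is a product measure. Thus $\widetilde x+\widetilde b$ and $\widetilde x+\widetilde b+1$ have the same law. Looking at their first digits, we find that $\mu_2$ is uniform, a contradiction. So $b_1=0$, and $\mu_1'=\mu_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prod}]
Suppose that $\|\mu_i-\mu_i'\|$ does not tend to $0$. Then we can find a sequence $(i_s)$ along which both odometers converge, with $\overline\mu_1\neq\overline\mu_1'$. By assumption, $\overline\mu_2$ is not uniform. Proposition \ref{prop:mono}, used in both directions, gives $I_{\overline\mu}=I_{\overline\mu'}$. This contradicts Proposition \ref{prop:recover}.
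\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
If the operators are conjugate, then $\|\mu_i-\mu_i'\|\to0$ by Theorem \ref{thm:prod}, and hence $\mu_i=\mu'_i$ for large $i$. In that case $d\mu'/d\mu$ is bounded above and below, so the identity map is a similarity.
\end{proof}

\begin{example}
Take $m_i=2$ and $\mu_i(0)\in\{2/3,3/4\}$ for all $i$. By \cite{BM26}, each such choice gives a bounded chaotic operator on $L_2$. Two of these operators are conjugate exactly when the two sequences of choices eventually agree. In particular, they cannot be classified by a real number depending in a Borel way on the sequence.
\end{example}

\subsection{Homogeneous odometers}
It remains to compare different bases and to compute the entropy.

\begin{proof}[Proof of Theorem \ref{thm:hom}]
(1) Let $h$ be a non-constant intertwining map from $C_\od$ to $C_{\od'}$, and let $d$ be given by Lemma \ref{lem:odotransfer}. By Fact \ref{fact:s} (b), the number
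\[ s_{\mu'}\bigl(\{0\},\{dN'^{\,j}\}\bigr)=s_{\mu'}\bigl(\{0\},\{d\}\bigr)\]
does not depend on $j\geq0$. It is positive, since $\mu'$ and $\mu'\od'^{-d}$ are equivalent. Taking half of this number as $\veps$ in Lemma \ref{lem:odotransfer}, we obtain $\delta>0$ such that
\begin{equation}\label{eq:notsep}
s_\mu\bigl(\{0\},\{dN'^{\,j}\}\bigr)\geq\delta\qquad\text{for all large }j.
\end{equation}

Since $\nu$ is not uniform, $\mu\od^{-1}\neq\mu$. By the law of large numbers, $s_{\cP_{\mu,1}^{\otimes n}}$ evaluated at $\{(0,\dots,0)\}$ and $\{(1,\dots,1)\}$ tends to $0$ as $n\to\infty$. So Lemma \ref{lem:blocks} provides an integer $m\geq1$ and a test $u$ such that
\[ \int u\,d\mu+\int(1-u)\,d\mu\od^{-m}<\delta/2.\]
Choose $t$ with $\nu(N-1)^t<\delta/2$, and let $\Sigma:\Omega\to\Omega$ be the map which deletes the first digit. This map preserves $\mu$. Suppose that, for some integer $e\geq0$,
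\begin{equation}\label{eq:leading}
mN^{t+e}\leq k<(mN^t+1)N^e.
\end{equation}
Then $\Sigma^{t+e}(x+k)=\Sigma^{t+e}(x)+m$, unless $x_{e+1}=\dots=x_{e+t}=N-1$. Hence the test $u\circ\Sigma^{t+e}$ shows that $s_\mu(\{0\},\{k\})<\delta$.

If $\log N'/\log N$ were irrational, the sequence $\log_N(dN'^{\,j})$ would be dense modulo $1$. Infinitely many of the integers $k=dN'^{\,j}$ would then satisfy \eqref{eq:leading}, contrary to \eqref{eq:notsep}. Therefore $N^a=N'^{\,b}$ for some $a,b\geq1$.

Grouping digits does not change $\ent$, so we may now assume that $N=N'$. By Proposition \ref{prop:mono}, $I_\mu\leq I_{\mu'}$. Let $\rho$ be uniform on $\llbracket0,N^n-1\rrbracket$. Let $\theta$ and $x$ be independent with laws $\rho$ and $\mu$, and put $y=x+\theta$. The block $(y_1,\dots,y_n)$ is uniformly distributed, and its conditional entropy given $\theta$ is $nH(\nu)$. So its mutual information with $\theta$ is $n(\log N-H(\nu))$. The remaining digits of $y$ are a function of one carry and of $\Sigma^n(x)$, which is independent of $(\theta,x_1,\dots,x_n)$. They contribute at most $\log2$. Thus
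\[ n\bigl(\log N-H(\nu)\bigr)\leq I_\mu(\rho)\leq n\bigl(\log N-H(\nu)\bigr)+\log2.\]
The same holds for $\mu'$. Letting $n\to\infty$, we get $H(\nu')\leq H(\nu)$.

\smallskip
(2) Obviously (i) implies (ii). Assume (ii). By (1), we have $N^a=N'^{\,b}$ for some $a,b\geq1$. After grouping digits, Theorem \ref{thm:prod} gives $\nu^{[a]}=\nu'^{[b]}$, which is (iii).

If (iii) holds, the two odometers are identified by grouping digits. The Mazur map $f\mapsto|f|^{p/p'-1}f$ is a homeomorphism from $L_p$ onto $L_{p'}$ which commutes with composition operators. This gives (i).
\end{proof}

\begin{remark}
The proofs of (1) and of (ii)$\implies$(iii) apply without change to arbitrary admissible spaces.
\end{remark}

The entropy inequality can be the only obstruction to being a quasi-factor, as in Sinai's factor theorem.

\begin{example}\label{ex:sinai}
For $1/2<t<1$, let $\mu^{(t)}$ be the homogeneous measure with $N=2$ and $\nu(0)=t$, and let $C_t$ be the operator $C_\od$ on $L_p(\mu^{(t)})$.
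\begin{enumerate}
\item[(a)] If $t<s$, every intertwining map from $C_s$ to $C_t$ is constant.
\item[(b)] If $2/3\leq s\leq t$, then $C_t$ is a quasi-factor of $C_s$.
\end{enumerate}
\end{example}
\begin{proof}
Part (a) follows from Theorem \ref{thm:hom} (1). For (b), put $\lambda=(1-s)/s$ and $\lambda'=(1-t)/t$, so that $\lambda'\leq\lambda\leq1/2$. The characters of $\Omega$ are the maps $x\mapsto z^x$, where $z$ is a root of unity whose order is a power of $2$. We have
\[ \widehat{\mu^{(s)}}(z)=\prod_{k\geq0}\frac{1+\lambda z^{2^k}}{1+\lambda},\]
where only finitely many factors differ from $1$. Expanding the logarithms, we find that
\[ \widehat{\mu^{(s)}}(z)=\widehat{\mu^{(t)}}(z)\,\exp\Bigl(\sum_{n\geq1}c_n(z^n-1)\Bigr),\]
where, for $n=2^vm$ with $m$ odd,
\[ c_n=\int_{\lambda'}^\lambda w^{m-1}\Bigl(1-\sum_{j=1}^vw^{(2^j-1)m}\Bigr)dw\geq0.\]
The exponential is a pointwise limit of Fourier transforms of compound Poisson distributions. So it is the Fourier transform of a probability measure $\tau$ on $\Omega$, and $\mu^{(s)}=\mu^{(t)}*\tau$.

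By Jensen's inequality, the formula $Jf(y)=\int f(y+b)\,d\tau(b)$ defines a contraction from $L_p(\mu^{(s)})$ into $L_p(\mu^{(t)})$. It commutes with $C_\od$. It multiplies each character by a nonzero scalar, so it has dense range.
\end{proof}

Under the assumptions of Theorem \ref{thm:prod}, the condition $\sum_i\|\mu_i-\mu_i'\|<\infty$ is sufficient for conjugacy on $L_p$, because $d\mu'/d\mu$ is then bounded above and below. The condition $\|\mu_i-\mu'_i\|\to0$ is necessary. We do not know where the truth lies between these two conditions.

\begin{question}\label{q:kakutani}
Under the assumptions of Theorem \ref{thm:prod}, does conjugacy on $L_p$ force $\mu$ and $\mu'$ to be equivalent?
\end{question}

\section{Dissipative systems}\label{sec:diss}

\subsection{Notation}
For a topological space $Y$, we denote by $\sigma_Y$ the shift on $Y^\ZZ$, and we write $\cong$ for conjugacy. If $Y$ is homeomorphic to $\ell_2$, then $\sigma_Y\cong\sigma$. In particular, $\sigma\times\sigma\cong\sigma$. We shall use three classical theorems. In the last two, $W$ is a standard non-atomic finite measure space.

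\begin{itemize}
\item[(T1)] A closed convex subset of a separable Banach space which is not locally compact is homeomorphic to $\ell_2$ (Klee, Dobrowolski and Toru\'nczyk; see \cite[Theorem 1]{BC}).
\item[(T2)] The space $L_0(W;\TT)$ of measurable maps from $W$ to the unit circle, with convergence in measure, is homeomorphic to $\ell_2$ \cite{BP}.
\item[(T3)] A lower semicontinuous set-valued map from a separable metric space to the nonempty closed decomposable subsets of $L_1(W;\RR)$ has a continuous selection \cite{BrC}. Here, a set is decomposable if it contains $f\one_A+g\one_{A^c}$ whenever it contains $f$ and $g$, for every measurable set $A$.
\end{itemize}

In the next two lemmas, we assume that $\mu$ is \emph{finite} and non-atomic, that $\Omega$ is the disjoint union of the sets $W_m=\varphi^m(W)$, $m\in\ZZ$, and that $T=C_\varphi$ is bounded and invertible on $L_p=L_p(\mu)$. The map
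\begin{equation}\label{eq:coord}
f\mapsto\bigl((f\circ\varphi^m)_{|W}\bigr)_{m\in\ZZ}
\end{equation}
is a homeomorphism from $L_0(\mu)$ onto $L_0(W)^\ZZ$ which transforms $C_\varphi$ into the shift. On uniformly bounded sets of functions, the topologies of $L_0$ and $L_p$ agree.

\subsection{Two absorption lemmas}
The proof follows the pattern of Pe\l czy\'nski's decomposition method: each of $T$ and $\sigma$ absorbs the other.

\begin{lemma}\label{lem:absorb1}
We have $T\times\sigma\cong\sigma$.
\end{lemma}
\begin{proof}
Choose numbers $\gamma_m\geq1$ such that $\gamma_m\to\infty$ as $|m|\to\infty$ and $\sum_m\gamma_m^p\mu(W_m)<\infty$. Put $g=\sum_m\gamma_m\one_{W_m}\in L_p$. Let $L_p^+$ be the positive cone of $L_p$. For $c=(c_n)\in(L_p^+)^\ZZ$, define
\[ R(c)=\inf_{n\in\ZZ}T^{-n}(g+c_n).\]
Then $1\leq R(c)\leq g+c_0$, and $R$ intertwines the shift with $T$.

We claim that $R$ is continuous with values in $L_p$. The minimum $R_N(c)$ over $|n|\leq N$ is continuous in $c$. Put $G_N=\inf_{|n|>N}T^{-n}g$. Since $T^{-n}g=\gamma_{m-n}$ on $W_m$, the functions $G_N$ increase to $\infty$ pointwise. Moreover,
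\[ 0\leq R_N(c)-R(c)\leq(g+c_0-G_N)^+.\]
So, for any $c$ and $c'$,
\[ \|R_N(c')-R(c')\|_p\leq\|(g+c_0-G_N)^+\|_p+\|c_0'-c_0\|_p.\]
The first term on the right tends to $0$ as $N\to\infty$, by dominated convergence. The claim follows.

Now consider the set
\[ Z=\bigl\{(f,c)\in L_p\times(L_p^+)^\ZZ:\ |f|\leq R(c)\bigr\},\]
which is invariant under $T\times\sigma_{L_p^+}$. We describe it in two ways.

First, the map $(f,c)\mapsto(f/R(c),c)$ is an equivariant homeomorphism from $Z$ onto $\{v\in L_p:\ |v|\leq1\}\times(L_p^+)^\ZZ$. By \eqref{eq:coord}, the system on $Z$ is therefore conjugate to $\sigma_{D\times L_p^+}$, where $D=\{v\in L_2(W):\ |v|\leq1\}$. By (T1), it is conjugate to $\sigma$.

Second, $(f,c)$ belongs to $Z$ if and only if $c_n\geq(|T^nf|-g)^+$ for all $n$. So the map
\[ (f,c)\mapsto\Bigl(f,\ \bigl(c_n-(|T^nf|-g)^+\bigr)_{n\in\ZZ}\Bigr)\]
is an equivariant homeomorphism from $Z$ onto $L_p\times(L_p^+)^\ZZ$. By (T1), the system on $Z$ is conjugate to $T\times\sigma$.
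\end{proof}

\begin{lemma}\label{lem:absorb2}
We have $T\cong T\times\sigma$.
\end{lemma}
\begin{proof}
For $v\in L_0(W;\TT)$, put
\[ \Gamma(v)=\bigl\{f\in L_1(W;\RR):\ |f|<1\text{ and }e^{2\pi if}=v\text{ almost everywhere}\bigr\}.\]
This set is nonempty and decomposable. It is closed, because at most two values are allowed at each point. Let $v_k\to v$ and $f\in\Gamma(v)$. Define $f_k=f+\frac1{2\pi}\Arg(v_k/v)$ where this number lies in $(-1,1)$, and $f_k=\frac1{2\pi}\Arg v_k$ elsewhere. Then $f_k\in\Gamma(v_k)$ and $f_k\to f$ in $L_1$. So $\Gamma$ is lower semicontinuous, and it has a continuous selection by (T3).

Apply this selection to each coordinate in \eqref{eq:coord}. We obtain a continuous map $\zeta:L_0(\Omega;\TT)\to L_p$ which commutes with $C_\varphi$, such that $\zeta(v)$ is real-valued and $e^{2\pi i\zeta(v)}=v$. Put
\[ X_0=\{f\in L_p:\ \operatorname{Re}f\in\ZZ\text{ almost everywhere}\}.\]
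The map $(f,v)\mapsto f+\zeta(v)$ is an equivariant homeomorphism from $X_0\times L_0(\Omega;\TT)$ onto $L_p$. Indeed, its inverse sends $f$ to $(f-\zeta(v),v)$, where $v=e^{2\pi i\operatorname{Re}f}$. By \eqref{eq:coord} and (T2), we get $T\cong T_{|X_0}\times\sigma$. Since $\sigma\cong\sigma\times\sigma$, the lemma follows.
\end{proof}

\subsection{Conjugacy to the Bernoulli shift}

\begin{proof}[Proof of Theorem \ref{thm:diss}]
Assume that $\varphi$ is dissipative and that $C_\varphi$ is chaotic. Let $(f_k)$ be a dense sequence of nonzero periodic vectors, with periods $d_k$. The functions $u_k=\sum_{j<d_k}|C_\varphi^jf_k|$ are $\varphi$-invariant. So $u=\sum_k2^{-k}u_k/\|u_k\|_p$ is an invariant function in $L_p$, and it is positive almost everywhere. The map $f\mapsto f/u$ is an isometry from $L_p(\mu)$ onto $L_p(u^p\mu)$ which commutes with $C_\varphi$. We may therefore assume that $\mu$ is finite. Then $C_\varphi\cong C_\varphi\times\sigma\cong\sigma$, by Lemmas \ref{lem:absorb2} and \ref{lem:absorb1}.

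Conversely, let $h:(\ell_2)^\ZZ\to L_p(\mu)$ be a conjugacy from $\sigma$ to $C_\varphi$. Since $\sigma$ is chaotic, so is $C_\varphi$. Let $C$ be the conservative part of $\varphi$ in the Hopf decomposition. We must show that $\mu(C)=0$.

Let $m=m_0^{\otimes\ZZ}$, where $m_0$ is a probability measure on $\ell_2$ with full support. Let $U(y,x)$ be a jointly measurable version of $h(y)(x)/(1+|h(y)(x)|)$. Let $G\in L_2(m)$ have mean zero and depend only on the coordinates in $\llbracket-N,N\rrbracket$, and put $v(x)=\int U(y,x)G(y)\,dm(y)$. For almost every $x$ and all $n$,
\[ v(\varphi^nx)=\int U(y,x)\,G(\sigma^{-n}y)\,dm(y).\]
The functions $G\circ\sigma^{-n}$ are pairwise orthogonal when $n$ ranges over a residue class modulo $2N+1$. By Bessel's inequality, $\sum_n|v(\varphi^nx)|^2<\infty$ almost everywhere. By recurrence, $v=0$ almost everywhere on $C$.

Countably many such functions $G$ are dense among the functions of mean zero. Hence $U(\cdot,x)$ is $m$-almost everywhere constant, for almost every $x\in C$. So the continuous map $y\mapsto h(y)\one_C$ is $m$-almost everywhere constant, and therefore constant. Since $h$ is onto, $\mu(C)=0$.
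\end{proof}

\begin{example}
The unit translations on $L_p(\RR,e^{-|x|}dx)$ and on $L_p(\RR,dx/(1+x^2))$ are both conjugate to $\sigma$, by Lemmas \ref{lem:absorb1} and \ref{lem:absorb2}. Yet the point spectrum of the first one contains an open annulus, whereas the spectrum of the second one is contained in the unit circle.
\end{example}

Feldman showed that one Hilbert space operator can contain copies of all compact metric dynamical systems; see \cite[Chapter 2]{GP}. For homeomorphisms, Theorem \ref{thm:diss} removes the compactness.

\begin{corollary}
Let $C_\varphi$ be a chaotic invertible composition operator on $L_p(\mu)$, with $\varphi$ dissipative and $\mu$ non-atomic. Every homeomorphism $S$ of a Polish space $Y$ is conjugate to the restriction of $C_\varphi$ to a closed invariant set.
\end{corollary}
\begin{proof}
Embed $Y$ as a closed subset of $\ell_2$. Then $y\mapsto(S^ny)_{n\in\ZZ}$ is a closed equivariant embedding of $Y$ into $(\ell_2)^\ZZ$.
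\end{proof}

The assumption that $\mu$ is non-atomic cannot be dropped from Theorem \ref{thm:diss}. Indeed, the fixed points of a chaotic bilateral weighted shift form a one-dimensional space, whereas those of $\sigma$ form a copy of $\ell_2$.

\begin{question}
When are two chaotic bilateral weighted shifts on $\ell_p(\ZZ)$ conjugate?
\end{question}

\end{document}
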